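# A short proof of the Capraro–Scarsini equilibrium theorem for group games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a group game, each player picks an element of a group, and the payoffs depend only on the product. Capraro and Scarsini proved that on a countable abelian group, and more generally on a countable amenable FC-group, such a game has an equilibrium in finitely additive strategies that does not depend on the order of integration. We give a self-contained proof of about one page. The idea is that a single deviating player cannot destroy the invariance of the distribution of the product. The proof does not use countability.

## 1. The theorem

Let $G$ be a group. A *mean* on $G$ is a finitely additive probability measure $m$ defined on all subsets of $G$. Equivalently, it is a positive linear functional $m(f)=\int f\,dm$ on the bounded real functions on $G$, with $m(1)=1$.

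A mean is *left-invariant* if $m(gA)=m(A)$ for all $g\in G$ and $A\subseteq G$. Since simple functions are uniformly dense, this is equivalent to $\int f(gx)\,dm(x)=m(f)$ for all $g$ and all bounded $f$. *Right-invariance* is defined symmetrically. Let $\mathcal I$ be the set of *invariant* means, that is, those that are both left- and right-invariant.

The group is *amenable* if it has a left-invariant mean. It is an *FC-group* if each of its conjugacy classes is finite.

Fix bounded functions $\phi_1,\dots,\phi_N:G\to\mathbb R$. In the *group game*, player $i$ chooses $x_i\in G$ and receives $\phi_i(x_1\cdots x_N)$. Mixed strategies are means. Fubini's theorem fails for means, so an order of integration must be specified. For a profile $\boldsymbol\mu=(\mu_1,\dots,\mu_N)$, a permutation $\pi$ of the players, and a bounded function $f$, put

$$
m_{\boldsymbol\mu,\pi}(f)=\int\!\cdots\!\int f(x_1\cdots x_N)\,d\mu_{\pi(1)}(x_{\pi(1)})\cdots d\mu_{\pi(N)}(x_{\pi(N)}).
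\tag{1}
$$

The innermost integral is that of player $\pi(1)$. Given a probability distribution $\nu$ on the permutations, the payoff of player $i$ is

$$
u_i^\nu(\boldsymbol\mu)=\sum_\pi \nu(\pi)\,m_{\boldsymbol\mu,\pi}(\phi_i).
$$

A profile is a *Nash equilibrium for $\nu$* if no player $i$ can increase $u_i^\nu$ by switching to another mean.

**Theorem.** *Let $G$ be an abelian group or, more generally, an amenable FC-group, and let $N\ge2$.*

1. *For each $i$, some $\lambda_i\in\mathcal I$ maximizes $\lambda(\phi_i)$ over $\lambda\in\mathcal I$.*
2. *Every profile $(\lambda_1,\dots,\lambda_N)$ of such maximizers is a Nash equilibrium for every $\nu$.*

For countable $G$, this is the main result of Capraro and Scarsini [2]. It contains both their Theorem 2.2 (existence for abelian groups) and their stronger Theorem 4.1 (the explicit equilibrium for amenable FC-groups). We follow the numbering of the arXiv version.

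The assumption $N\ge2$ is implicit in their Theorem 4.1, since part 2 fails for one player with a nonconstant payoff on $\mathbb Z/2\mathbb Z$. For $N=1$, an equilibrium is just a maximizer of $m(\phi_1)$ over all means, and one exists by the compactness noted in Section 3.3.

## 2. Previous work and what is new

Morrison [5] solved the two-player zero-sum game on compact groups using Haar measure. Capraro and Morrison [1] treated amenable semigroups, with the strategies restricted so that the two orders of integration agree. Averaging over the orders of integration goes back, for two players, to Schervish and Seidenfeld [7].

The only earlier proof of the theorem that I know is the one in [2]. It rests on a variational principle (Theorem 3.5 there), which is proved in three stages.

- Lemma 3.8 builds invariant means by averaging over Følner sets and taking weak\* limits.
- Lemma 3.10 compares invariant means on $G^N$ with those on $G$, by approximating them with nets of countably additive measures.
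- An argument by contradiction on $G^N$ combines the two lemmas.

That proof also quotes Følner's theorem, the amenability of direct products and of abelian groups, and Paterson's theorem [6] on FC-groups.

Khan, Pedersen and Stinchcombe [4] recently proved that every game with bounded payoffs has a finitely additive equilibrium, in a different sense. There the extension of the product measure is part of the solution, and only pure deviations are tested. Here the extension is prescribed, all finitely additive deviations are allowed, and one profile must work for every $\nu$.

**What is new** is the proof. We regard (1) as a mean on $G$ and observe that it remains invariant after any unilateral deviation. The required inequality is then the definition of $\lambda_i$. This observation, (B) below, replaces all three stages above. The equilibrium argument uses no Følner sets, no means on $G^N$, and no limits. The only external theorem in the whole proof is Tychonoff's, which is used to show that the $\lambda_i$ exist.

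The individual ingredients are classical, and all are proved below. Observation (A) is used in [1] and [2], and treating each order of integration separately follows [2]. The computation in (B) is an $N$-variable form of a standard property of the convolution, or Arens product, of means (see Day [3]). The Lemma is the easy half of Paterson's theorem. The averaging in Section 3.3 is the usual Markov–Kakutani argument.

## 3. The proof

### 3.1. One-sided invariance suffices

For abelian groups, the following lemma is trivial and can be skipped.

**Lemma.** *On an FC-group, every left-invariant or right-invariant mean is invariant.*

*Proof.* Let $m$ be left-invariant, $g\in G$ and $A\subseteq G$. For each of the finitely many conjugates $h$ of $g$, put $A_h=\{x\in A: xgx^{-1}=h\}$. These sets partition $A$, and $A_hg=hA_h$. Hence

$$
m(Ag)=\sum_h m(A_hg)=\sum_h m(hA_h)=\sum_h m(A_h)=m(A).
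$$

For a right-invariant mean, reverse the order of all products. ∎

### 3.2. The maximizers form an equilibrium (part 2)

Fix $\pi$. For any profile $\boldsymbol\mu$, the functional (1) is linear and positive and sends $1$ to $1$. It is therefore a mean on $G$, which we call the *outcome* of $\boldsymbol\mu$.

**(A)** *If $\mu_{\pi(1)}$ is invariant, then the outcome equals $\mu_{\pi(1)}$.*

Indeed, the innermost integral has the form $\int f(axb)\,d\mu_{\pi(1)}(x)$, where $a$ and $b$ depend only on the other variables. It equals the constant $\mu_{\pi(1)}(f)$, which the remaining integrations leave unchanged.

**(B)** *If $\mu_1$ or $\mu_N$ is invariant, then the outcome is invariant.*

Suppose that $\mu_1$ is invariant. Replacing $f(x)$ by $f(gx)$ in (1) replaces $x_1$ by $gx_1$ in the integrand. Let $F(x_1,y)$ be the result of the integrations, if any, that precede the one over $x_1$, where $y$ lists the other variables not yet integrated. Those integrations hold $x_1$ fixed, so after the replacement they give $F(gx_1,y)$. For every $y$,

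$$
\int F(gx_1,y)\,d\mu_1(x_1)=\int F(x_1,y)\,d\mu_1(x_1).
$$

Thus (1) is unchanged, and the outcome is left-invariant. If $\mu_N$ is invariant, the same argument with $f(xg)$ and $x_Ng$ shows that the outcome is right-invariant. In either case the Lemma gives (B).

Now let $k=\pi(1)$. By (A), the outcome of $(\lambda_1,\dots,\lambda_N)$ is $\lambda_k$. Let player $i$ switch to an arbitrary mean, and let $m$ be the new outcome.

- If $i\ne k$, then $m=\lambda_k$ by (A).
- If $i=k$, note that at least one of the players $1$ and $N$ has not switched, because $N\ge2$. So $m\in\mathcal I$ by (B), and $m(\phi_i)\le\lambda_i(\phi_i)$ by the choice of $\lambda_i$.

In both cases $m(\phi_i)\le\lambda_k(\phi_i)$, so the switch gains nothing under the order $\pi$. Multiplying by $\nu(\pi)$ and summing over $\pi$ proves part 2. ∎

### 3.3. The maximizers exist (part 1)

The means form a closed subset of the product $\prod_f[\inf f,\sup f]$, taken over all bounded $f$. By Tychonoff's theorem they form a compact space. The subset $\mathcal I$ is closed, and $m\mapsto m(\phi_i)$ is continuous. So it suffices to show that $\mathcal I\neq\varnothing$.

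For an amenable FC-group, this follows from the Lemma.

For an abelian group, take $g_1,\dots,g_r\in G$ and $n\ge1$, and consider the mean

$$
m(f)=n^{-r}\sum_{1\le k_1,\dots,k_r\le n} f\bigl(g_1^{k_1}\cdots g_r^{k_r}\bigr).
$$

Telescoping in $k_j$ gives $|m(g_jA)-m(A)|\le 1/n$ for every $j$ and every $A\subseteq G$. Hence the closed sets of means

$$
K_{g,n}=\{m:\ |m(gA)-m(A)|\le 1/n\ \text{ for all }A\subseteq G\},\qquad g\in G,\ n\ge1,
$$

have the finite intersection property. Their intersection is $\mathcal I$, which is therefore nonempty. ∎

This completes the proof of the Theorem.

## 4. Consequences of the argument

Nothing in this section is needed for the Theorem. Write $w_k=\nu\{\pi:\pi(1)=k\}$.

**The variational principle and all invariant equilibria.** Keep the hypotheses of the Theorem, and let $\boldsymbol\rho$ be any profile of invariant means. By (A),

$$
u_i^\nu(\boldsymbol\rho)=\sum_k w_k\,\rho_k(\phi_i).
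$$

Section 3.2 used only the invariance of the opponents' strategies. It therefore shows that $\lambda_i$ is a best reply to *any* invariant strategies of the opponents. Taking $\nu$ concentrated on one permutation $\pi$ and $i=\pi(1)$ gives the variational principle [2, Theorem 3.5].

It also follows that the largest gain player $i$ can obtain by deviating from $\boldsymbol\rho$ is exactly

$$
w_i\bigl(\lambda_i(\phi_i)-\rho_i(\phi_i)\bigr).
$$

So $\boldsymbol\rho$ is an equilibrium for $\nu$ if and only if $\rho_i(\phi_i)=\lambda_i(\phi_i)$ whenever $w_i>0$.

**Graph games.** Suppose that player $i$ instead receives $\phi_i\bigl(\prod_{j\in P_i}x_j\bigr)$, where $i\in P_i$, $|P_i|\ge2$, and the factors are in a fixed order. Integrations over variables outside $P_i$ do not affect her payoff. Applying Section 3.2 to the players in $P_i$, with the induced order of integration, shows that $\lambda_i$ is again a best reply. This proves [2, Theorem 5.2], whose proof is omitted there. (The locally compact variant stated without proof in [2, Section 7] uses a different strategy space and is not treated here.)

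**The FC hypothesis cannot be dropped from part 2.** For this remark only, we quote the other half of Paterson's theorem [6]: *an amenable discrete group that is not an FC-group has a left-invariant mean $\mu$ that is not right-invariant.*

On such a group, choose $A$ and $g$ with $\mu(Ag)\ne\mu(A)$. Replacing $A$ by its complement if necessary, assume that $\mu(Ag)>\mu(A)$. Put $\phi_N=\mathbf 1_{Ag}-\mathbf 1_A$, so that every invariant mean gives $\phi_N$ the value $0$.

Observation (A) holds on every group. Hence player $N$ receives $0$ at every profile of invariant means. If she switches to $\mu$, the orders with $\pi(1)\ne N$ still give her $0$. Those with $\pi(1)=N$ give her $\mu(\phi_N)>0$, by left-invariance. So whenever $w_N>0$, no profile of invariant means is an equilibrium.

## References

[1] V. Capraro and K. E. Morrison, Optimal strategies for a game on amenable semigroups, *International Journal of Game Theory* 42 (2013), 917–929. arXiv:1104.3098.

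[2] V. Capraro and M. Scarsini, Existence of equilibria in countable games: an algebraic approach, *Games and Economic Behavior* 79 (2013), 163–180. arXiv:1203.2301.

[3] M. M. Day, Amenable semigroups, *Illinois Journal of Mathematics* 1 (1957), 509–544.

[4] M. A. Khan, A. P. Pedersen and M. B. Stinchcombe, All games have equilibria, arXiv:2607.15452 (2026).

[5] K. E. Morrison, The multiplication game, *Mathematics Magazine* 83 (2010), 100–110.

[6] A. L. T. Paterson, Amenable groups for which every topological left invariant mean is invariant, *Pacific Journal of Mathematics* 84 (1979), 391–397.

[7] M. J. Schervish and T. Seidenfeld, A fair minimax theorem for two-person (zero-sum) games involving finitely additive strategies, in *Bayesian Analysis in Statistics and Econometrics*, Wiley, 1996.
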